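\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newcommand\CA{{\mathscr A}}
\newcommand\CB{{\mathscr B}}
\newcommand\CD{{\mathcal D}}
\newcommand\CE{{\mathcal E}}
\newcommand\CG{{\mathcal G}}
\newcommand\CN{{\mathcal N}}
\newcommand\CO{{\mathcal O}}
\newcommand\CT{{\mathcal T}}
\newcommand\BBC{{\mathbb C}}
\newcommand\BBP{{\mathbb P}}
\newcommand\BBZ{{\mathbb Z}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Plus-one generation and combinatorial invariance]
{On Plus-One Generation and Combinatorial Invariance for locally free arrangements}
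\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperplane arrangement in $\BBC^\ell$ is called plus-one generated if its derivation module has $\ell+1$ minimal generators and a single relation, one of whose coefficients is linear. Every arrangement obtained from a free one by deleting a hyperplane is free or plus-one generated.

Terao's conjecture predicts that freeness depends only on the intersection lattice. We show that the same statement for plus-one generation is false in every rank $\ell\ge4$, even when all proper localizations are free. Along an explicit lattice isotopy, the logarithmic bundle degenerates from a twist of the tangent bundle of projective space to an unstable bundle. For even $\ell$ the limit is the sum of a line bundle and a twisted null-correlation bundle. So the lattice does not determine the number of free summands of the derivation module. Terao's conjecture itself is not settled here.
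\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a hyperplane arrangement $\CA$ is to decide how much of its derivation module $D(\CA)$ can be read off from the intersection lattice $L(\CA)$. A property which depends only on $L(\CA)$ is called \emph{combinatorial}. Terao conjectured that, over a fixed field, freeness of $D(\CA)$ is combinatorial \cite[Conj.~4.138]{OT}. Tsujie recently found a counterexample over $\mathbb F_{121}$ \cite{Ts}. Over $\BBC$ the conjecture is open; it holds in rank $3$ for up to twenty hyperplanes \cite{twenty}.

Ziegler \cite{Zi} showed that the degrees of the generators of $D(\CA)$ are not combinatorial. Yuzvinsky \cite{Yu} showed the same for formality, a consequence of freeness, and this led to the study of combinatorial formality by M\"oller, M\"ucksch and R\"ohrle \cite{MMR}. More recently, it was shown in \cite{21} that the stability and the generic splitting type of the logarithmic bundle of a line arrangement can change along a family with constant lattice. These examples all have rank $3$.

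An essential arrangement is \emph{locally free} if all its proper localizations are free. This is automatic in rank $3$, but in higher rank it is a strong condition, and it excludes products with the examples above. The two members of a counterexample to Terao's conjecture of minimal rank are locally free. It is therefore natural to ask whether local freeness makes $D(\CA)$ more rigid in higher rank, at least close to the free arrangements.

The closest neighbours of the free arrangements are the \emph{plus-one generated} ones (see \S\ref{ss:free}). Abe \cite{Abe} proved that deleting a hyperplane from a free arrangement gives an arrangement which is free or plus-one generated. Our main result shows that the analogue of Terao's conjecture fails at this first step away from freeness. We write $D(\CA)=S\theta_E\oplus D_0(\CA)$, where $S$ is the coordinate ring and $\theta_E$ is the Euler derivation.

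\begin{theorem}\label{thm:main}
For every $\ell\ge4$ there are irreducible, locally free arrangements $\CA$ and $\CA'$ in $\BBC^\ell$, joined by a lattice isotopy, with the following properties.
\begin{itemize}
\item[(i)] $\CA$ is plus-one generated, and it becomes free after adding one hyperplane.
\item[(ii)] $D(\CA')$ has the largest possible projective dimension, $\ell-2$. Hence $\CA'$ is not plus-one generated, and it does not become free after adding any one hyperplane.
\item[(iii)] $D_0(\CA)$ is indecomposable, whereas for even $\ell$ the module $D_0(\CA')$ has a free direct summand of rank one.
\end{itemize}
\end{theorem}

The arrangements are easy to write down. Let $x_1,\dots,x_\ell$ be the coordinates of $\BBC^\ell$ and let $\tau\in\BBC^*$. Define linear forms $x_i$ for all $i\in\BBZ$ by
\[
x_{i+\ell}=\tau x_i .
\]
Let $\CA_\tau$ consist of the kernels of
\begin{equation}\label{eq:def}
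x_i,\qquad x_j-x_i\quad(0<j-i\le\ell-1),\qquad x_j+x_i\quad(0<j-i\le\ell-2).
\end{equation}
The parameter ranges over the connected set
\[
\Lambda=\{\tau\in\BBC^*\mid \tau^{\ell-1}\ne1\text{ and }\tau^{2n}\ne1\text{ for }1\le n\le\ell-2\}.
\]
We call $\tau\in\Lambda$ \emph{special} if $\tau^{\ell-1}=-1$, and \emph{ordinary} otherwise. For instance, $2$ is ordinary and $\exp(\pi\sqrt{-1}/(\ell-1))$ is special.

Theorem \ref{thm:main} follows from a computation of the sheaf $\CD(\CA_\tau)$ on $\BBP=\BBP^{\ell-1}$ associated with $D_0(\CA_\tau)$. Let $\CT$ and $\Omega$ be the tangent and cotangent bundles of $\BBP$.

\begin{theorem}\label{thm:bundles}
Let $\ell\ge4$. The arrangements $\CA_\tau$, $\tau\in\Lambda$, have $2\ell(\ell-1)$ hyperplanes, are locally free, and all have the same lattice. Set $\CE_\tau=\CD(\CA_\tau)(2\ell+1)$.
\begin{itemize}
\item[(i)] If $\tau$ is ordinary, then $\CE_\tau\cong\CT$.
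\item[(ii)] If $\tau$ is special, then there is an exact sequence
\[
0\longrightarrow\CO\longrightarrow\CO(2)\oplus\Omega(2)\longrightarrow\CE_\tau\longrightarrow0 .
\]
\item[(iii)] If $\tau$ is special and $\ell$ is even, then $\CE_\tau\cong\CO(2)\oplus\CN(1)$, where $\CN$ is a null-correlation bundle.
\end{itemize}
\end{theorem}

Pulling back along power maps makes the jump arbitrarily large.

\begin{corollary}\label{cor:splitting}
For every $\ell\ge4$ and every $c>0$ there are two locally free, lattice-isotopic arrangements of rank $\ell$ such that the largest entries of the generic splitting types of their logarithmic bundles differ by more than $c$.
\end{corollary}

Two ideas in the proofs come from earlier work. The first, from \cite{21}, is to deform a subarrangement of a monomial reflection arrangement so that a derivation of low degree is lost. For special $\tau$, our $\CA_\tau$ lies in the reflection arrangement of $G(2\ell-2,1,\ell)$. The second is to construct derivations by discrete integration, as Suyama and Yoshinaga \cite{SY} did for Shi and Catalan arrangements, building on Bandlow and Musiker \cite{BM}. We use a multiplicative version of their construction.

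Section \ref{s:prelim} collects the facts we need about derivation modules and sheaves. Theorem \ref{thm:bundles} is proved in \S\ref{s:bundles}, and Theorem \ref{thm:main} in \S\ref{s:main}. In \S\ref{s:compl} we prove Corollary \ref{cor:splitting}, give an application to Jacobian ideals, and write out the example of rank $4$. Our general references are \cite{OT} for arrangements and \cite{OSS} for vector bundles.

\section{Recollections and Preliminaries}\label{s:prelim}

\subsection{Hyperplane arrangements}
All arrangements are central and lie in $V=\BBC^\ell$. We put $S=\BBC[x_1,\dots,x_\ell]$ and write $\alpha_H$ for a defining form of a hyperplane $H$. For $X\in L(\CA)$, the \emph{localization} $\CA_X$ consists of the members of $\CA$ containing $X$. A \emph{lattice isotopy} is a smooth path of labelled arrangements along which the rank of every subset of hyperplanes is constant.

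\subsection{Free and plus-one generated arrangements}\label{ss:free}
The \emph{derivation module} of $\CA$ is
\[
D(\CA)=\{\theta\in\Der(S)\mid\theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\CA\}.
\]
It is graded by the degree of the coefficients, so that $\theta_E=\sum x_i\partial_i$ has degree $1$. If $Q=\prod_{H\in\CA}\alpha_H$, then $D_0(\CA)=\{\theta\mid\theta(Q)=0\}$ is a complement to $S\theta_E$. We identify it with $D(\CA)/S\theta_E$. Both modules are reflexive, so they have projective dimension at most $\ell-2$.

The arrangement is \emph{free} if $D(\CA)$ is a free module. By Saito's criterion \cite[Thm.~4.23]{OT}, this holds if $D(\CA)$ contains $\ell$ homogeneous elements which are independent over $S$ and whose degrees add up to $|\CA|$.

Following \cite{Abe}, $\CA$ is \emph{plus-one generated} if $D(\CA)$ has a minimal free resolution
\[
0\longrightarrow S(-d-1)\longrightarrow S(-d)\oplus\bigoplus_{i=1}^{\ell}S(-d_i)\longrightarrow D(\CA)\longrightarrow0 .
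\]

\begin{theorem}[{\cite[Thm.~1.4]{Abe}}]\label{thm:abe}
If $\CA$ is free and $H\in\CA$, then $\CA\setminus\{H\}$ is free or plus-one generated.
\end{theorem}

\subsection{Logarithmic sheaves}\label{ss:sheaves}
The sheaf $\CD(\CA)$ on $\BBP$ associated with $D_0(\CA)$ is reflexive of rank $\ell-1$, and
\[
D_0(\CA)=\bigoplus_{d\in\BBZ} H^0(\CD(\CA)(d)),\qquad c_1(\CD(\CA))=1-|\CA| .
\]
It is locally free away from the hyperplanes of $\CA$. It is a vector bundle if and only if $\CA_X$ is free for all $X\ne\{0\}$ in $L(\CA)$, see \cite{MS}.

For even $\ell$, a \emph{null-correlation bundle} $\CN$ on $\BBP$ is the cokernel of a nowhere vanishing map $\CO(-1)\to\Omega(1)$.

We identify logarithmic sheaves by means of the following standard observation.

\begin{lemma}\label{lem:sheaf}
Let $\CE$ be a reflexive sheaf of rank $r$ on $\BBP$, and let $\CG$ be a vector bundle of rank $r+1$ with $c_1(\CG)=c_1(\CE)$. Let $\Phi:\CG\to\CE$ be generically surjective. Then $\ker\Phi\cong\CO(e)$ for some $e\ge0$. If $e=0$ and the zero set of the resulting section of $\CG$ is empty or has codimension at least $3$, then $\Phi$ is surjective.
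\end{lemma}

\begin{proof}
The kernel is reflexive of rank one, hence is a line bundle $\CO(e)$. The torsion sheaf $\coker\Phi$ has first Chern class $e$. So $e\ge0$, and if $e=0$ then $\coker\Phi$ is supported in codimension at least $2$. Under the last hypothesis, the image $\CG/\CO$ has local projective dimension at most $1$ and is locally free outside a set of codimension at least $3$. Hence it is reflexive. An inclusion of reflexive sheaves which is an isomorphism outside codimension $2$ is an isomorphism.
\end{proof}

\subsection{Balanced cycles}\label{ss:cycles}
Consider a set of hyperplanes of the forms $x_a=0$ and $x_b=cx_a$, where $1\le a<b\le\ell$ and $c\neq0$. View those of the first kind as marks on the vertices $1,\dots,\ell$, and those of the second kind as edges of a multigraph on these vertices. A cycle is \emph{balanced} if its equations have a nonzero solution in the variables that they involve.

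The dimension of the intersection of the hyperplanes is the number of connected components which contain no marked vertex and no unbalanced cycle. Indeed, a spanning tree of a component leaves one free parameter, and a mark or an unbalanced cycle forces it to vanish. Thus the marked multigraph and its list of balanced cycles determine the intersection lattice, cf.~\cite{Za}.

\section{Proof of Theorem \ref{thm:bundles}}\label{s:bundles}

Fix $\ell\ge4$ and $\tau\in\Lambda$. Put $q=\tau^2$ and $y_i=x_i^2$, so that $y_{i+\ell}=qy_i$. Then $q^n\ne1$ for $1\le n\le\ell-2$, and $q^{\ell-1}=1$ if and only if $\tau$ is special.

Let $\CB$ be the set of hyperplanes $\ker(x_j\pm x_i)$ with $0<j-i\le\ell-1$. Since $q\ne1$, such a hyperplane determines its sign, and it determines the pair $(i,j)$ up to adding a multiple of $(\ell,\ell)$. So $|\CB|=2\ell(\ell-1)$. Define
\[
X_k=x_{k+\ell-1}-x_k,\qquad R_k=x_{k+\ell-1}+x_k\qquad(k\in\BBZ).
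\]
We obtain $\CA_\tau$ from $\CB$ by removing $\ker R_1,\dots,\ker R_\ell$ and adding the $\ell$ coordinate hyperplanes. Hence $|\CA_\tau|=2\ell(\ell-1)$, and
\begin{equation}\label{eq:c1}
c_1(\CE_\tau)=1-2\ell(\ell-1)+(2\ell+1)(\ell-1)=\ell .
\end{equation}

\begin{lemma}\label{lem:lattice}
The lattice of $\CA_\tau$ does not depend on $\tau\in\Lambda$.
\end{lemma}

\begin{proof}
Use \S\ref{ss:cycles}, with vertex set $\BBZ/\ell$. A cycle has $r\le\ell$ edges, and it lifts to a sequence of integers $i_0,\dots,i_r$ with $0<|i_s-i_{s-1}|\le\ell-1$ and $i_r=i_0+n\ell$. Its equations are $x_{i_s}=\epsilon_sx_{i_{s-1}}$ with signs $\epsilon_s$. So it is balanced if and only if
\[
\tau^n=\epsilon_1\cdots\epsilon_r .
\]
Clearly $|n|\le\ell-1$. If $0<|n|\le\ell-2$, then the equation fails, since $\tau^{2n}\ne1$. If $|n|=\ell-1$, then every step has length $\ell-1$. By \eqref{eq:def} all signs are then $+1$, and the equation fails, since $\tau^{\ell-1}\ne1$. Thus the cycle is balanced if and only if $n=0$ and $\epsilon_1\cdots\epsilon_r=1$. This condition does not involve $\tau$.
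\end{proof}

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{itemize}
\item[(a)] The forms $X_1,\dots,X_\ell$ are linearly independent.
\item[(b)] The forms $R_1,\dots,R_\ell$ are linearly independent unless $\tau$ is special and $\ell$ is odd. In that case they have exactly one common zero in $\BBP$, and it lies on no hyperplane of $\CA_\tau$.
\item[(c)] Any $\ell-1$ of the quadrics $X_1R_1,\dots,X_\ell R_\ell$ are linearly independent over $\BBC$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $X_k$ and $R_k$ join the vertices $k-1$ and $k$ of $\BBZ/\ell$, so each of the two families is a cycle through all vertices. The first is balanced if and only if $\tau^{\ell-1}=1$, and the second if and only if $\tau^{\ell-1}=(-1)^\ell$. This gives (a) and all of (b) except its last assertion.

At a common zero of the $R_k$ in $\BBP$, all coordinates are nonzero and $y_{k+1}=y_{k+\ell}=qy_k$ for all $k$. Hence $y_j\ne y_i$ for $0<j-i\le\ell-2$. Moreover $X_k=-2x_k\ne0$ there. This completes (b).

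Finally, $X_kR_k=y_{k+\ell-1}-y_k$ is a linear binomial in $y_1,\dots,y_\ell$, and any $\ell-1$ of these binomials form a path. This gives (c).
\end{proof}

Next we construct derivations. For an $\ell$-periodic sequence $u=(u_i)_{i\in\BBZ}$ in $S$, put
\[
\partial(u)=\sum_{i=1}^{\ell}u_ix_i\partial_i .
\]
These are exactly the derivations tangent to the coordinate hyperplanes, and $\partial(u)(x_i)=u_ix_i$ for all $i\in\BBZ$. For $H=\ker(x_j\pm x_i)\in\CB$, where $0<j-i\le\ell-1$, define
\[
\Delta_H(\partial(u))=(u_j-u_i)|_H .
\]
The map $\Delta_H$ is $S$-linear, and $\partial(u)$ is tangent to $H$ if and only if $\Delta_H(\partial(u))=0$.

For $k\in\BBZ$, define polynomials in a new variable $z$ by
\[
P_k(z)=\prod_{s=k+1}^{k+\ell-2}(z-y_s),\qquad zP_k(z)=\sum_{n=1}^{\ell-1}a_{k,n}z^n,\qquad
G_k(z)=\sum_{\substack{1\le n\le\ell-1\\ q^n\ne1}}\frac{a_{k,n}}{q^n-1}\,z^n .
\]
Here $a_{k,\ell-1}=1$. The only term ever omitted from $G_k$ is the one with $n=\ell-1$, when $\tau$ is special. For $i\in\BBZ$ put
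\[
g_k(i)=\begin{cases}G_k(y_i)&\text{if $\tau$ is ordinary,}\\
G_k(y_i)+\lfloor i/\ell\rfloor\,y_i^{\ell-1}&\text{if $\tau$ is special.}\end{cases}
\]
In both cases
\begin{equation}\label{eq:difference}
g_k(i+\ell)-g_k(i)=y_iP_k(y_i).
\end{equation}
Let $u^k$ be the $\ell$-periodic sequence with $u^k_i=g_k(i)$ for $k+1\le i\le k+\ell$, and set
\[
\varphi_k=\partial(u^k),\qquad b_k=y_{k+\ell-1}P_k(y_{k+\ell-1}).
\]
The derivation $\varphi_k$ is homogeneous of degree $2\ell-1$. By \eqref{eq:difference} and the choice of the roots of $P_k$,
\begin{equation}\label{eq:window}
u^k_i=g_k(i)\quad\text{for }k+1\le i\le k+2\ell-2,\qquad u^k_{k+2\ell-1}=g_k(k+2\ell-1)-b_k .
\end{equation}
If $\tau$ is special, then the sequence $(y_i^{\ell-1})$ is periodic, and we also have
\[
\theta=\partial\big((y_i^{\ell-1})\big)=\sum_{i=1}^{\ell}x_i^{2\ell-1}\partial_i .
\]
This derivation is tangent to every hyperplane of $\CB$.

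\begin{lemma}\label{lem:tangent}
Let $p_1,\dots,p_\ell\in S$. If $\tau$ is special, assume that $\sum p_kX_k=0$. Then
\[
\psi=\sum_{k=1}^{\ell}p_kX_k\varphi_k
\]
belongs to $D(\CA_\tau)$. It is tangent to $\ker R_k$ if and only if $R_k$ divides $p_k$.
\end{lemma}

\begin{proof}
For $H=\ker(x_j\pm x_i)\in\CB$ put $\varepsilon_H=0$ if $\tau$ is ordinary, and
\[
\varepsilon_H=(\lfloor j/\ell\rfloor-\lfloor i/\ell\rfloor)\,y_i^{\ell-1}|_H
\]
if $\tau$ is special. This does not change when $(\ell,\ell)$ is added to $(i,j)$. As $y_i=y_j$ on $H$, we have $(g_k(j)-g_k(i))|_H=\varepsilon_H$ for every $k$.

Given $k$, choose the pair $(i,j)$ for $H$ with $k+1\le i\le k+\ell$. Then $j\le k+2\ell-1$, with equality precisely when $H$ is $\ker X_k$ or $\ker R_k$. By \eqref{eq:window},
\[
\Delta_H(\varphi_k)=\begin{cases}\varepsilon_H-b_k|_H&\text{if }H\in\{\ker X_k,\ker R_k\},\\ \varepsilon_H&\text{otherwise.}\end{cases}
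\]
The terms $\varepsilon_H$ contribute $\varepsilon_H\sum p_kX_k=0$ to $\Delta_H(\psi)$. Hence $\Delta_H(\psi)=-(p_kX_kb_k)|_H$ if $H$ is $\ker X_k$ or $\ker R_k$, and $\Delta_H(\psi)=0$ for all other $H\in\CB$. In particular, $\psi$ is tangent to $\ker X_k$, and so $\psi\in D(\CA_\tau)$.

The forms $x_{k+1},\dots,x_{k+\ell-1}$ are coordinates on $\ker R_k$, and $b_k$ is a nonzero polynomial in them. Also $X_k=2x_{k+\ell-1}$ on $\ker R_k$. The last assertion follows.
\end{proof}

\begin{lemma}\label{lem:span}
Let $F$ be the fraction field of $S$.
\begin{itemize}
\item[(a)] If $\tau$ is ordinary, then $\theta_E$ and any $\ell-1$ of $\varphi_1,\dots,\varphi_\ell$ form a basis of $F\otimes_S\Der(S)$.
\item[(b)] If $\tau$ is special, then $\theta_E$, $\theta$ and $\varphi_k-\varphi_1$ $(2\le k\le\ell-1)$ form a basis of $F\otimes_S\Der(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $m\in\BBZ$ and let $k$ and $n$ range over $m,\dots,m+\ell-2$. Then $P_k(y_n)=0$ for $k<n$, and $P_k(y_k)\ne0$. So these $\ell-1$ polynomials $P_k$ are a basis of the space of polynomials in $F[z]$ of degree at most $\ell-2$.

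The set $I=\{m+\ell-1,\dots,m+2\ell-2\}$ is a complete system of residues modulo $\ell$. By \eqref{eq:window}, $u^k_i=g_k(i)$ for all $i\in I$ and all $k$ under consideration. The $y_i$ with $i\in I$ are distinct. So evaluation at them is an isomorphism from the polynomials of degree at most $\ell-1$ to $F^I$.

(a) The map $z^n\mapsto z^n/(q^n-1)$ is an automorphism of the span of $z,\dots,z^{\ell-1}$. Thus $1,G_m,\dots,G_{m+\ell-2}$ is a basis of the polynomials of degree at most $\ell-1$. Evaluating, we see that $\theta_E,\varphi_m,\dots,\varphi_{m+\ell-2}$ is a basis. Moreover $G_{k+\ell}(qz)=q^{\ell-1}G_k(z)$, so $\varphi_{k+\ell}=q^{\ell-1}\varphi_k$. Varying $m$ gives (a).

(b) Take $m=1$. Since the $P_k$ are monic, the differences $P_k-P_1$ are a basis of the polynomials of degree at most $\ell-3$. Hence the $G_k-G_1$ are a basis of the span of $z,\dots,z^{\ell-2}$. We have $u^k_i-u^1_i=(G_k-G_1)(y_i)$ for $i\in I$. The polynomials $1$ and $z^{\ell-1}$ give $\theta_E$ and $\theta$, and (b) follows.
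\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
We have already counted the hyperplanes and shown that the lattice is constant. By \S\ref{ss:sheaves}, $\CA_\tau$ is locally free once $\CE_\tau$ is known to be a vector bundle.

(i) Let $\tau$ be ordinary. By Lemma \ref{lem:tangent}, the derivations $X_k\varphi_k$ of degree $2\ell$ lie in $D(\CA_\tau)$. They define a map
\[
\Phi:\CO(1)^\ell\longrightarrow\CE_\tau,\qquad (p_k)\longmapsto\sum p_kX_k\varphi_k \bmod\theta_E .
\]
It is generically surjective by Lemma \ref{lem:span}(a). By \eqref{eq:c1} and Lemma \ref{lem:sheaf}, its kernel is $\CO(e)$ with $e\ge0$. So the kernel is generated by a nonzero tuple $(p_k)$ of forms of degree $1-e$ with $\sum p_kX_k\varphi_k\in S\theta_E$.

Multiples of $\theta_E$ are tangent to every hyperplane. Hence $R_k$ divides $p_k$ for every $k$, by Lemma \ref{lem:tangent}. It follows that $e=0$ and $p_k=c_kR_k$ with $c_k\in\BBC$. By Lemma \ref{lem:span}(a), no $c_k$ is zero. By Lemma \ref{lem:forms}(b), the $p_k$ are a basis of $V^*$. Lemma \ref{lem:sheaf} now shows that
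\begin{equation}\label{eq:euler}
0\longrightarrow\CO\xrightarrow{(c_kR_k)}\CO(1)^\ell\xrightarrow{\ \Phi\ }\CE_\tau\longrightarrow0
\end{equation}
is exact. This is the Euler sequence, so $\CE_\tau\cong\CT$.

(ii) Let $\tau$ be special. By Lemma \ref{lem:forms}(a), the kernel of the map $\CO(1)^\ell\to\CO(2)$ given by $(p_k)\mapsto\sum p_kX_k$ is isomorphic to $\Omega(2)$. Lemma \ref{lem:tangent} gives a map
\[
\Phi:\CO(2)\oplus\Omega(2)\longrightarrow\CE_\tau,\qquad (h,(p_k))\longmapsto h\theta+\sum p_kX_k\varphi_k \bmod\theta_E .
\]
Its image contains $\theta$ and the elements $X_1X_k(\varphi_k-\varphi_1)$. So it is generically surjective, by Lemma \ref{lem:span}(b). The source has rank $\ell$ and first Chern class $\ell$. Thus $\ker\Phi\cong\CO(e)$ with $e\ge0$, generated by some $(h,(p_k))$ with $\deg p_k=1-e$. Not all $p_k$ vanish, because $\theta$ and $\theta_E$ are independent.

Both $\theta$ and $\theta_E$ are tangent to $\ker R_k$. As in (i), Lemma \ref{lem:tangent} gives $e=0$ and $p_k=c_kR_k$ with $c_k\in\BBC$. Now $\sum c_kR_kX_k=0$, so no $c_k$ is zero, by Lemma \ref{lem:forms}(c). Therefore the section $\omega=(c_kR_k)$ of $\Omega(2)$ vanishes exactly at the common zeros of the $R_k$.

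By Lemma \ref{lem:forms}(b), there are no such zeros if $\ell$ is even. If $\ell$ is odd, there is a single one, of codimension $\ell-1\ge4$. In both cases $\Phi$ is surjective by Lemma \ref{lem:sheaf}, and we obtain the stated sequence. It shows that $\CE_\tau$ is locally free wherever $\omega\ne0$. A zero of $\omega$ lies on no hyperplane of $\CA_\tau$, so $\CE_\tau$ is locally free there too.

(iii) Let $\tau$ be special and $\ell$ even. Then the $c_kR_k$ are a basis of $V^*$. So the quadric $h$ in the generator $(h,\omega)$ of $\ker\Phi$ can be written as $\sum l_kc_kR_k$ with linear forms $l_k$. The automorphism
\[
(f,(p_k))\longmapsto\Big(f-\sum l_kp_k,\,(p_k)\Big)
\]
of $\CO(2)\oplus\Omega(2)$ carries $(h,\omega)$ to $(0,\omega)$. Hence $\CE_\tau\cong\CO(2)\oplus(\Omega(2)/\CO\omega)$. Since $\omega$ vanishes nowhere, the second summand is $\CN(1)$ for a null-correlation bundle $\CN$.
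\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Let $\CA=\CA_\tau$ and $\CA'=\CA_{\tau'}$, with $\tau$ ordinary and $\tau'$ special. By Theorem \ref{thm:bundles} both are locally free, and a smooth path from $\tau$ to $\tau'$ in $\Lambda$ is a lattice isotopy. Both contain $\ker x_i$ and $\ker(x_j-x_i)$ for all $i\neq j$ in $\{1,\dots,\ell\}$, so they are essential and irreducible.

(i) Take twisted global sections in \eqref{eq:euler}. Line bundles on $\BBP$ have no $H^1$, so we obtain the minimal resolution
\[
0\longrightarrow S(-2\ell-1)\longrightarrow S(-1)\oplus S(-2\ell)^\ell\longrightarrow D(\CA)\longrightarrow0 .
\]
Thus $\CA$ is plus-one generated.

By Lemma \ref{lem:tangent}, the derivations $\theta_E,X_1\varphi_1,\dots,X_{\ell-1}\varphi_{\ell-1}$ are tangent to $\CA\cup\{\ker R_\ell\}$. They are independent by Lemma \ref{lem:span}(a), and their degrees add up to $1+2\ell(\ell-1)=|\CA|+1$. By Saito's criterion, $\CA\cup\{\ker R_\ell\}$ is free, with exponents $(1,2\ell,\dots,2\ell)$.

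(ii) As $\dim\BBP\ge3$, line bundles on $\BBP$ have no $H^1$ and no $H^2$. Theorem \ref{thm:bundles}(ii) therefore gives
\[
H^1(\CE_{\tau'}(-2))\cong H^1(\Omega)\cong\BBC .
\]
So the second local cohomology module of $D_0(\CA')$ at the irrelevant ideal is nonzero. Since $D_0(\CA')$ is reflexive, its depth is exactly $2$. By the Auslander--Buchsbaum formula, $\pd D(\CA')=\ell-2\ge2$. Hence $\CA'$ is neither free nor plus-one generated. By Theorem \ref{thm:abe}, no arrangement $\CA'\cup\{H\}$ is free.

(iii) The bundle $\CT$ is stable \cite[Ch.~II, \S1.3]{OSS}, so the graded module $D_0(\CA)$ is indecomposable. For even $\ell$, Theorem \ref{thm:bundles}(iii) gives
\[
D_0(\CA')\cong S(1-2\ell)\oplus\bigoplus_{d\in\BBZ}H^0(\CN(d-2\ell)).
\]
This completes the proof. \qed

\section{Complements and examples}\label{s:compl}

We begin by amplifying the jump in Theorem \ref{thm:bundles}.

\begin{proof}[Proof of Corollary \ref{cor:splitting}]
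Let $m\ge1$, and let $f$ be the map which raises each of the $\ell$ coordinates to its $m$-th power. For $\sigma\in\BBC^*$ with $\tau=\sigma^m\in\Lambda$, the preimage of $\CA_\tau$ under $f$ is a hyperplane arrangement $\CA^{(m)}_\sigma$. With the convention $x_{i+\ell}=\sigma x_i$, each form $x_j\pm x_i$ in \eqref{eq:def} is replaced by the $m$ distinct linear factors of $x_j^m\pm x_i^m$.

Lift a cycle to $\BBZ$ as in Lemma \ref{lem:lattice}. It is balanced if and only if $\sigma^n=\zeta_1\cdots\zeta_r$, for certain roots of unity with $\zeta_s^m=\epsilon_s$. Taking $m$-th powers and arguing as in that lemma, we see that this forces $n=0$. So the lattice is constant on the connected set of all such $\sigma$.

The module of sequences $u$ with $\partial(u)\in D(\CA_\tau)$ is the kernel of the map $S^\ell\to\bigoplus_H S/\alpha_HS$ given by the $\Delta_H$, where $H$ runs over $\CA_\tau\cap\CB$. The substitution $x_i\mapsto x_i^m$ is flat, and it turns this kernel into the corresponding module for $\CA^{(m)}_\sigma$. Factoring out the constant sequences, we see that $\CD(\CA^{(m)}_\sigma)$ is a twist of $f^*\CE_\tau$, with a twist independent of $\sigma$. In particular, $\CA^{(m)}_\sigma$ is locally free.

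The bundle $f^*\CE_\tau$ has slope $\mu=m\ell/(\ell-1)$. Let $a_1\ge\dots\ge a_{\ell-1}$ be its generic splitting type. For ordinary $\tau$ the bundle is $f^*\CT$, which is semistable \cite[Lem.~3.2.2]{HL}. The Grauert--M\"ulich--Spindler theorem \cite[Ch.~II, \S2.1]{OSS} gives $a_i-a_{i+1}\le1$, and so $a_1\le\mu+(\ell-2)/2$. For special $\tau$ the bundle contains $\CO(2m)$, and so $a_1\ge2m$. The two values of $a_1$ differ by at least
\[
(\ell-2)\Big(\frac m{\ell-1}-\frac12\Big),
\]
which exceeds $c$ for large $m$.
\end{proof}

Let $J$ be the Jacobian ideal of the defining polynomial of an arrangement. In rank $3$, the arrangement is free if and only if $J$ is saturated with respect to the irrelevant ideal. So Terao's conjecture in rank $3$ says that this property of $J$ is combinatorial. The same statement is false in every higher rank.

\begin{corollary}
For $\ell\ge4$, the lattice of a locally free arrangement of rank $\ell$ does not determine whether its Jacobian ideal is saturated.
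\end{corollary}

\begin{proof}
The module $D_0(\CA_\tau)$ is the syzygy module of the partial derivatives of $Q$, so $\pd S/J=\pd D_0(\CA_\tau)+2$. By \S\ref{s:main}, this equals $3$ for ordinary $\tau$ and $\ell$ for special $\tau$. The ideal $J$ is saturated if and only if $\pd S/J<\ell$.
\end{proof}

\begin{example}
For $\ell=4$ the arrangement $\CA_\tau$ has $24$ hyperplanes and defining polynomial
\begin{align*}
Q={}&x_1x_2x_3x_4\,(x_4-x_1)(\tau x_1-x_2)(\tau x_2-x_3)(\tau x_3-x_4)\\
&\cdot(x_1^2-x_2^2)(x_2^2-x_3^2)(x_3^2-x_4^2)(x_4^2-\tau^2x_1^2)\\
&\cdot(x_1^2-x_3^2)(x_2^2-x_4^2)(x_3^2-\tau^2x_1^2)(x_4^2-\tau^2x_2^2).
\end{align*}
Its lattice is constant for $\tau\ne0$, $\tau^3\ne1$, $\tau^4\ne1$. The logarithmic bundle on $\BBP^3$ is $\CT(-9)$, except when $\tau$ is a primitive sixth root of unity, where it is $\CO(-7)\oplus\CN(-8)$.

Both bundles have $c_2=177$, and this can be checked against the lattice. The flats of rank $2$ with more than two hyperplanes are $32$ flats with three, $4$ with five and $2$ with six hyperplanes. So the second Betti number of the projective complement is
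\[
\tbinom{23}{2}-32\tbinom22-4\tbinom42-2\tbinom52=177,
\]
as required by \cite{MS}.
\end{example}

\begin{remarks}
(a) By Randell's isotopy theorem \cite{Ra}, all $\CA_\tau$ with $\tau\in\Lambda$ have diffeomorphic complements. So the properties in Theorem \ref{thm:main} are not topological either.

(b) In Yuzvinsky's example \cite{Yu}, the two realizations are distinguished by formality. This does not happen here. Every hyperplane of $\CA_\tau$ contains the intersection of two coordinate hyperplanes, so the coordinate hyperplanes are an lc-basis in the sense of \cite[\S2.4]{MMR}. By Falk's criterion \cite[Cor.~3.8]{Fa}, every arrangement with this lattice is formal.

(c) No $\CA_\tau$ is free. The free arrangements $\CA_\tau\cup\{\ker R_\ell\}$ do not give a counterexample to Terao's conjecture either. Their lattice changes at special $\tau$, where the cycle $X_1,\dots,X_{\ell-1},R_\ell$ becomes balanced.
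\end{remarks}

\begin{thebibliography}{99}

\bibitem{Abe} T.~Abe, \emph{Plus-one generated and next to free arrangements of hyperplanes}, Int. Math. Res. Not. (2021), no.~12, 9233--9261.

\bibitem{BM} J.~Bandlow and G.~Musiker, \emph{A new characterization for the $m$-quasiinvariants of $S_n$ and explicit basis for two row hook shapes}, J. Combin. Theory Ser. A \textbf{115} (2008), 1333--1357.

\bibitem{Fa} M.~Falk, \emph{Line-closed matroids, quadratic algebras, and formal arrangements}, Adv. in Appl. Math. \textbf{28} (2002), 250--271.

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{MMR} T.~M\"oller, P.~M\"ucksch and G.~R\"ohrle, \emph{On formality and combinatorial formality for hyperplane arrangements}, arXiv:2202.09104.

\bibitem{MS} M.~Musta\c{t}\u{a} and H.~Schenck, \emph{The module of logarithmic $p$-forms of a locally free arrangement}, J. Algebra \textbf{241} (2001), 699--719.

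\bibitem{OSS} C.~Okonek, M.~Schneider and H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.

\bibitem{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{Ra} R.~Randell, \emph{Lattice-isotopic arrangements are topologically isomorphic}, Proc. Amer. Math. Soc. \textbf{107} (1989), 555--559.

\bibitem{SY} D.~Suyama and M.~Yoshinaga, \emph{The primitive derivation and discrete integrals}, SIGMA \textbf{17} (2021), 038.

\bibitem{Ts} S.~Tsujie, \emph{A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$}, arXiv:2611.35004.

\bibitem{Yu} S.~Yuzvinsky, \emph{The first two obstructions to the freeness of arrangements}, Trans. Amer. Math. Soc. \textbf{335} (1993), 231--244.

\bibitem{Za} T.~Zaslavsky, \emph{Biased graphs IV: Geometrical realizations}, J. Combin. Theory Ser. B \textbf{89} (2003), 231--297.

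\bibitem{Zi} G.~M.~Ziegler, \emph{Combinatorial construction of logarithmic differential forms}, Adv. Math. \textbf{76} (1989), 116--154.

\bibitem{21} \emph{Counterexamples to the generalized Terao conjecture for 21 lines}, preprint, arXiv:2612.11666.

\bibitem{twenty} \emph{The generic splitting type and Terao's conjecture for arrangements of at most twenty lines}, preprint, arXiv:2612.47159.

\end{thebibliography}

\end{document}
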